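\documentclass[aps,prl,onecolumn,superscriptaddress]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\vec\sigma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exact Freezing Criterion for the Spin-1/2 Quantum
Sherrington-Kirkpatrick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, without replicas, when the $S=1/2$ infinite-range random
Heisenberg magnet has its paramagnetic free energy. We prove that the quenched
and annealed free energies coincide if and only if an optimal solution of the
single-spin problem has $J\chi_{loc}\le1$. Neither a discontinuous glass
transition nor quadrupolar order preempts this criterion. The glass temperature
obeys $J/(4\sqrt3)\le T_g\le J/(2\pi)$. The static approximation is thus a
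lower bound, and the Monte Carlo value $0.142J$ is too small. We also show that
a solution with $J\chi_{loc}>1$ has a strictly elastic line in its spectrum.
\end{abstract}

\maketitle

The Sherrington-Kirkpatrick model \cite{sk} with Heisenberg spins is the basic
example of a magnet in which freezing competes with quantum fluctuations. Using
replicas, Bray and Moore \cite{bm} reduced its paramagnetic phase to one spin
with a retarded self-interaction. They located the transition by the condition
$J\chi_{loc}=1$, and a static approximation gave them
$T_g=J/(4\sqrt3)\approx0.1443J$ for $S=1/2$. Grempel and Rozenberg \cite{gr}
treated the single-spin problem by quantum Monte Carlo and reported
$T_g\approx0.142J$. Diagonalization of small systems later gave $0.13J$
\cite{ar}, and an expansion in Matsubara frequencies gave $0.1473J$ \cite{bo}.
More recently the replica equations have been solved numerically in the ordered
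phase \cite{kav}. Rigorous theories now exist for Ising spins in a transverse
field \cite{tf}, where the path measure is positive, and for the
Sachdev-Ye-Kitaev model \cite{syk,sz}, which does not freeze. For Heisenberg
spins, the rigorous results known to us concern self-averaging and independence
of the bond distribution \cite{craw}.

The estimates of $T_g$ thus fall on both sides of the static value. They also
rest on a local stability condition, which cannot detect a discontinuous
transition or an anisotropic solution of lower free energy. Whether this
condition marks the end of the paramagnetic phase for $S=1/2$ has been an open
question.

In this paper we prove that it does, in the sense that it decides at every
temperature whether the quenched free energy equals the annealed one. The sign
problem is avoided by showing that the annealed partition function is an average
of a power of a real number. The single-spin problem is then controlled by a
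positive cluster expansion and two sum rules. No simulation is used.

The Hamiltonian is
\begin{equation}
H=-\frac1{\sqrt N}\sum_{i<j}J_{ij}\,\vec S_i\cdot\vec S_j,\qquad
\vec S_i=\s_i/2,
\end{equation}
with independent centered Gaussian $J_{ij}$ of variance $J^2$. We put
$b=\beta J/4$ and measure imaginary time in units of $\beta$, so that $\tau$
lies on a circle of length one. Let $f_N=N^{-1}\E\ln\Tr e^{-\beta H}$ and
$f_N^a=N^{-1}\ln\E\Tr e^{-\beta H}\ge f_N$. For a real, symmetric,
square-integrable kernel $Y^{aa'}(\tau,\tau')$ define
\begin{equation}
z(Y)=\Tr\T\exp\Big[\frac12\iint\s(\tau)\cdot Y(\tau,\tau')\s(\tau')\Big],\quad
\Phi_b(Y)=\ln|z(Y)|-\frac{\|Y\|^2}{4b^2},\quad \Phi(b)=\max_Y\Phi_b(Y).
\end{equation}
Here $\T$ is time ordering, the exponential is defined by its series, and
$\|\cdot\|$ is the $L^2$ norm. Let $\C$ be the set of kernels
\begin{equation}
G(\tau-\tau'),\qquad
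G(\tau)=\int_{[0,\infty)}\frac{\cosh x(1-2\tau)}{\cosh x}\,d\mu(x),
\quad 0\le\tau\le1,
\label{spec}
\end{equation}
where $\mu$ is a real positive $3\times3$ matrix measure of total mass at most
the identity. This set is convex and compact in $L^2$. We call a maximizer of
$\Phi_b$ \emph{optimal} if it has the form $K=b^2G$ with $G\in\C$. Stationarity
gives $G^{aa'}(\tau)=\langle\T\sigma^a(\tau)\sigma^{a'}(0)\rangle_K$. For
isotropic $G$ this is the Bray-Moore equation, with $G/4$ the local correlation
function. We set $J\chi_{loc}=b\,c$, where $c$ is the largest eigenvalue of
$\int G\,d\tau$. Our results are the following.

i) At every $T>0$ optimal kernels exist and $f_N^a\to\Phi$. If some optimal
kernel has $J\chi_{loc}\le1$, then $f_N\to\Phi$. Otherwise
$\limsup f_N<\Phi$.

ii) For $T\ge J/(4\sqrt3)$ every optimal kernel is isotropic.

iii) Every optimal kernel has $J\chi_{loc}<1$ if $T\ge J/(2\pi)$, and
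$J\chi_{loc}>1$ if $T<J/(4\sqrt3)$.

iv) Every diagonal self-consistent solution of the form (\ref{spec}) satisfies
$\mu_a(\{0\})\ge\int G_a-1/b$ for each component $a$.

Defining $T_g$ as the supremum of the temperatures at which
$\limsup f_N<\Phi$, we obtain
\begin{equation}
0.1443\,J<\frac J{4\sqrt3}\le T_g\le\frac J{2\pi}<0.1592\,J .
\label{window}
\end{equation}
We first derive two formulas for the many-spin system. We then prove ii)--iv),
which concern a single spin, and finally i).

It is convenient to attach a bath to every site. For $K$ a nonnegative multiple
of an element of $\C$, let
\begin{equation}
Z_N(v,K)=\Tr\T\exp\Big[\sqrt{\frac vN}\sum_{i<j}g_{ij}\int\s_i\cdot\s_j
+\frac12\sum_i\iint\s_i\cdot K\s_i\Big],
\end{equation}
with standard Gaussian $g_{ij}$, and define $f_N(v,K)$ and $f_N^a(v,K)$ as
before. The original model is $(v,K)=(b^2,0)$. The kernel $K$ is a limit of
kernels produced by finitely many oscillators, and an atom of $\mu$ at $x=0$ is a
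static Gaussian field. Three standard properties of Gibbs states therefore hold,
also after classical variables have been averaged with their Boltzmann weight.
Time-ordered averages of Pauli matrices have modulus at most one. For a fixed
ordering they continue analytically, with the same bound, to complex time
intervals with positive real parts. They are reflection positive, so that
$|\langle\Theta X\,X'\rangle|^2\le\langle\Theta X\,X\rangle\langle\Theta
X'\,X'\rangle$ if $X,X'$ are supported on a half circle and $\Theta$ reflects it
onto the other half. In particular $f_N$ and $f_N^a$ are Lipschitz in $(v,K)$,
uniformly in $N$. Moreover $\ln Z_N$ is an $O(\sqrt N)$-Lipschitz function of
the $g_{ij}$, so it has Gaussian concentration.

Our first formula is
\begin{equation}
\lim f_N^a(v,K)=\max_Y\Big[\ln|z(K+Y)|-\frac{\|Y\|^2}{4v}\Big].
\label{annealed}
\end{equation}
We show at the same time that if the maximizer is unique and $z>0$ there, the
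annealed correlations of any fixed set of sites converge to those of independent
spins with kernel $K+Y$. Both statements allow $v$ and $K$ to depend on $N$ and
converge.

Write $z(K+Y)=\sum_n\langle\phi_n,Y^{\otimes n}\rangle$. The $\phi_n$ are real,
because the trace of an even product of Pauli matrices is real, and
$\|\phi_n\|\le C^{n+1}/n!$. Let $\xi$ be white noise of variance $2v/N$ on
symmetric kernels. Let $\zeta$ be the same series evaluated at $\xi$ and Wick
ordered. In $\E\zeta^N$ only different factors are contracted, and each
contraction gives $(v/2N)(\int\s_i\cdot\s_j)^2$. Hence
\begin{equation}
\E Z_N=\E\,\zeta^N ,
\end{equation}
which for even $N$ is the $N$th power of the $L^N$ norm $\|\zeta\|_N$.
Hypercontractivity \cite{janson} states that the $L^p$ norm of an $n$th order
Wick polynomial is at most $(p-1)^{n/2}$ times its $L^2$ norm. For $p\le AN$ the
$n$th term of $\zeta$ thus has norm at most $(2Av)^{n/2}\sqrt{n!}\,\|\phi_n\|$,
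which is summable and independent of $N$. Given $\epsilon$, there is therefore a
polynomial $p$ in finitely many coordinates such that
$\|\zeta-p(\xi)\|_{2N}\le\epsilon$ for large $N$ and
$\sup_Y|z(K+Y)-p(Y)|e^{-\|Y\|^2/4v}\le\epsilon$. Laplace's method for $p$ gives
(\ref{annealed}) for even $N$. Removing one site changes $\ln\E Z_N$ by $O(1)$,
which covers odd $N$. The maximum is attained because $z$ is weakly continuous on
bounded sets. For the same reason maximizing sequences have subsequences that
converge in norm.

Inserting operators on a site replaces one factor $\zeta$ by a similar series
$\zeta'$. Let $A$ be the event that $\zeta$ or $\zeta'$ differs by more than
$\eta$ from its value at the unique maximizer. Approximate both by polynomials,
and use $\|\zeta1_B\|_N\le\|\zeta\|_{2N}\mathbb P(B)^{1/2N}=O(\epsilon/\eta)$ on
the event $B$ that an approximation errs by $\eta/2$. This gives
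$\limsup\|\zeta1_A\|_N<\lim\|\zeta\|_N$. By H\"older's inequality the
contribution of $A$ is exponentially small, and the correlations converge as
stated.

With $v=b^2-\delta$ and $0<\delta<b^2$, completing the square in
(\ref{annealed}) gives
\begin{equation}
\lim f_N^a(v,\delta G)-\frac\delta4\|G\|^2
=\max_Y\Big[\Phi_b(Y)-\frac{\delta}{4vb^2}\|Y-b^2G\|^2\Big].
\label{tie}
\end{equation}
If $b^2G$ is optimal, it is the unique maximizer on the right.

Our second formula compares the exchange with a bath. For $0<\delta\le b^2$,
\begin{equation}
f_N(b^2,0)\le\max_{G\in\C}\Big[f_N(b^2-\delta,\delta G)
-\frac\delta4\|G\|^2\Big]+o(1),
\label{HL}
\end{equation}
and the same holds for $f_N^a$. The annealed version with $\delta=b^2$ shows that
optimal kernels exist.

The proof adapts the contact-point method of Mourrat \cite{mourrat}. We attach to
each site probe oscillators of frequencies $\omega=1,\dots,P$, one for each
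direction $a'$. Let $O_\alpha=N^{-1}\sum_i\sigma_i^a\,\xi_{i\omega a'}$, where
$\xi$ now denotes a position or a momentum, and add
$N\sum\lambda_\alpha O_\alpha$ to the exponent. Let $\lambda^0_\alpha=a_0$ for
positions with $a=a'$, and $\lambda^0_\alpha=0$ otherwise. Define
\begin{equation}
U(\delta)=\max_{G\in\C,\,\lambda}\Big[f_N(b^2-\delta,\delta G,\lambda)
-\frac\delta4\|G\|^2-L|\lambda-\lambda^0|^2\Big].
\end{equation}
We take $N\to\infty$, $L\to\infty$, $a_0\to0$ and $P\to\infty$ in this order.
Integrating out the probes shows that $|\nabla_\lambda f_N|\le C_P|\lambda|$. At
a maximizer $|\lambda-\lambda^0|\le2C_Pa_0/L$, and the probes change $f_N$ by
$o(1)$. Let
$Q^{aa'}(\tau,\tau')=N^{-1}\sum_i\sigma_i^a(\tau)\sigma_i^{a'}(\tau')$ and
$\bar Q=\E\langle\T Q\rangle$. Since ${\rm Re}\,\bar Q\in\C$, maximality in $G$
gives $G={\rm Re}\,\bar Q$.

Maximality in $\lambda$ bounds the second differences of the convex function
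$f_N$ with step $h$ by $2Lh^2$. The mean Duhamel variance of $O_\alpha$ is then
at most $2L/N$. By the spectral representation, this bounds all Matsubara
components of the connected correlations of the $O_\alpha$. Convexity and the
concentration of $\ln Z_N$ give
$\E|\langle O_\alpha\rangle-\E\langle O_\alpha\rangle|
=O(Lh+N^{-1/2}/h)$, which tends to zero for $h=N^{-1/4}$. (In the annealed case
the Duhamel variance already includes the disorder.) Now contract the
oscillators. Up to $O(|\lambda-\lambda^0|)$ and $O(1/N)$, this replaces
$O_\alpha(\tau)$ by $a_0\int D(\tau-\tau')Q^{aa'}(\tau,\tau')d\tau'$. Here
$D(\tau)$ is proportional to $\cosh\omega(\frac12-\tau)$ or
$\sinh\omega(\frac12-\tau)$, and these functions span a dense subspace of
$L^2(0,1)$ as $P\to\infty$. Therefore
$\E\langle\T\,Q(\tau_1,\tau_2)Q(\tau_3,\tau_4)\rangle-\bar Q\bar Q$ tends weakly
to zero.

This function is uniformly Lipschitz away from $\tau_1=\tau_2$ and
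$\tau_3=\tau_4$, up to $O(1/N)$ terms from equal sites. Indeed a time derivative
inserts a local field, and Gaussian integration by parts bounds the result by a
constant. The convergence is thus locally uniform there, and we may set
$(\tau_3,\tau_4)=(\tau_1,\tau_2)$. Integration by parts in the $g_{ij}$ gives
\begin{equation}
\partial_vf_N\le\frac14\iint\sum_{aa'}\E\langle\T(Q^{aa'})^2\rangle+o(1)
=\frac14\big(\|{\rm Re}\,\bar Q\|^2-\|{\rm Im}\,\bar Q\|^2\big)+o(1).
\end{equation}
For almost every $\delta$ it follows that
$U'=-\partial_vf_N+\frac12\|G\|^2-\frac14\|G\|^2\ge-o(1)$, uniformly in $\delta$.
Integration over $\delta$ proves (\ref{HL}).

We now turn to the single spin. Let $K$ be optimal, with eigenvalues
$K_z\ge K_x\ge K_y\ge0$ at each $\tau$. Let $K^\downarrow$ be the diagonal kernel
with these entries. After a rotation that depends on $\tau-\tau'$,
\begin{equation}
\s\cdot K\s'+K_z=2(K_z-K_x)\,\mathsf F+(K_x+K_y)\,\mathsf P
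+(K_x-K_y)\,\mathsf B .
\label{links}
\end{equation}
Here $\mathsf F=(1+\sigma^z\sigma'^z)/2$ sets all four spin indices equal,
$\mathsf P$ exchanges the two spins, and $\mathsf B$ is the partial transpose of
$\mathsf P$. These are the usual vertices of loop and cluster expansions
\cite{loops}. They occur with nonnegative coefficients. The links $\mathsf P$ and
$\mathsf B$ reconnect the strands of the time circle, and $\mathsf F$ creates a
vertex of degree four. We call the connected components clusters. For
$K^\downarrow$ each cluster contributes a factor $2$.

For $K$ the strands also carry unitary matrices, and a cluster contributes at
most $2$ in modulus. To see this, fix the index of one vertex. A graph with even
degrees has no bridge, so each of its blocks is a loop or is $2$-connected. In a
$2$-connected block the vertices can be ordered from any vertex $s$ to a neighbor
$t$ so that every other vertex has an earlier and a later neighbor \cite{lec}.
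Take for $s$ the vertex whose index is fixed, and read one edge $ts$ as leaving
$t$. Every other vertex then has incoming and outgoing legs and acts as a
contraction, so the block has modulus at most one. Blocks can therefore be
absorbed in turn into vertex weights of modulus at most one, which proves the
bound.

Thus $z(K)\le z(K^\downarrow)$ order by order in the expansion. The two kernels
have the same norm, so optimality forces equality in each order. In second order
the only term not fixed by the eigenvalues is $\tr K(\tau)K(\tau')$, integrated
with the positive probability that two links cross. Equality in von Neumann's
trace inequality shows that all the $K(\tau)$ are diagonal and ordered in one
frame. We may therefore assume $K=K^\downarrow$.

We write $c_a=\int G_a$, $e_a=\int G_a^2$, and $c_{a,n}$ for the Fourier
coefficients of $G_a$. By (\ref{spec}),
$c_{a,n}=\int x\tanh x\,d\mu_a/(x^2+\pi^2n^2)$ for $n\ne0$, so
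$0\le c_{a,n}\le c_a$ and $\sum_nc_{a,n}=1$. Let $\eta^a$ be the bath field. The
equation of motion $\dot\sigma^z=2i(\eta^x\sigma^y-\eta^y\sigma^x)$ gives the
derivatives of $G_z$ at $\tau=0$, and hence the sum rules
\begin{equation}
M_z\equiv\int x\tanh x\,d\mu_z=b^2(e_x+e_y),\qquad
\int x^2d\mu_z=2b^2+b^4\sum_n(c_{x,n}^3+c_{y,n}^3).
\label{sum}
\end{equation}
The same relations hold with the axes permuted. We use them in the manner of Falk
and Bruch \cite{fb}, through
\begin{equation}
\frac{\tanh x}x\le1-0.28\,x\tanh x+0.024\,x^2 .
\end{equation}
This is equivalent to $x\coth x\,(1+0.024x^2)\ge1+0.28x^2$. For $x\le5/3$ it
follows from $x\coth x\ge1+x^2/3-x^4/45$. For $x\ge5/3$ it follows from
$\coth x\ge1$ and $x(1+0.024x^2)-1-0.28x^2=0.024(x-5)^2(x-5/3)$. Integration
gives
\begin{equation}
\frac{1-c_z}{b^2}\ge h_x+h_y-0.048,\qquad
h_a=\sum_nc_{a,n}^2\,(0.28-0.024\,b^2c_{a,n}).
\label{upper}
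\end{equation}

We also need bounds on $e_a$. With $u=|1-2\tau|$, each component has an expansion
$G=\sum_jp_ju^{2j}$ with $p_j\ge0$ and $\sum p_j=1$. The quantity
$\Delta=c-p_0=\sum_{j\ge1}p_j/(2j+1)$ is at most $\min\{c,(1-c)/2\}$. The
triangle and Schwarz inequalities give
$\|G-p_0\|^2\le(1-p_0)\sum_{j\ge1}p_j/(4j+1)\le\frac35(1-p_0)\Delta$. Hence
$e\le c^2+\frac35(1-c)\Delta-\frac25\Delta^2$, which increases with $\Delta$ in
the allowed range. Also $G(\tau)\ge e^{-2M\tau}$ by log-convexity, where $M$ is
the first moment in (\ref{sum}). Consequently
\begin{equation}
\frac{1-e^{-2M}}{2M}\le e\le c^2+\frac{(1-c)^2}5,\qquad
e\le\frac35c\quad\text{if }c\le\frac12 .
\label{ebounds}
\end{equation}

Anisotropy is controlled by a Ward identity. Let $d=K_z-K_y=b^2(G_z-G_y)$.
Invariance of the trace under rotations about the $x$ axis gives
\[
(G_z-G_y)(\tau-\tau')=\iint d(s-s')\,
\langle\T\sigma^z(\tau)\sigma^y(\tau')\sigma^z(s)\sigma^y(s')\rangle\,ds\,ds' ,
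\]
and therefore
\begin{equation}
\|d\|^2=b^2\Big\langle\T\Big(\iint d(\tau-\tau')\,
\sigma^z(\tau)\sigma^y(\tau')\Big)^2\Big\rangle .
\label{ward}
\end{equation}
We evaluate the right side in the cluster expansion. Call two times equivalent if
cutting the strands at both of them splits a cluster in two. Each class $\gamma$
consists of arcs arranged in a cycle. The rest of its cluster forms pieces
inserted between these arcs. The function $G_z$ is the probability that two times
lie in one cluster, and $G_x$ is the probability that they lie in one class. If
$m$ is the sum of the squared lengths of the clusters and $\ell(\tau)$ is the
length of the class of $\tau$, then $\E m=c_z$ and $\E\ell(\tau)=c_x$.

The four-point function vanishes unless $\tau,s$ lie in one cluster $\Gamma$ and
$\tau',s'$ lie in one class $\gamma$. It then equals
\[
o(\tau')o(s')\,S(\tau,\tau')S(\tau,s')S(s,\tau')S(s,s').
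\]
Here $o=\pm1$ compares the direction of time with an orientation of the cycle. If
$\gamma\not\subset\Gamma$ then $S=1$. Otherwise $S$ is the sign of the difference
of positions along the cycle, opened at some point. By the Schwarz inequality the
pair $(\Gamma,\gamma)$ contributes at most $W\iint_{\Gamma\times\gamma}d^2$,
where $W$ is the squared norm of $S:L^2(\gamma)\to L^2(\Gamma)$.

Let $L=|\Gamma|$ and $\ell=|\gamma|$. If $\gamma\not\subset\Gamma$, then
$W=L\ell$. If $\gamma\subset\Gamma$, then $S$ is a restriction of the sign kernel
on an interval of length $L$, so $W\le4L^2/\pi^2$. In that case $W$ is largest
when the inserted pieces sit at a single point, and $S^*S$ then has the kernel
$L-2|\tau'-s'|$ on $[0,\ell]$. Its eigenfunctions are trigonometric. An
eigenvalue $W>2\ell^2/3$ satisfies
\[
W=\ell(L-\ell)+\ell^2\,\frac{1-\theta\cot\theta}{\theta^2},\qquad
\theta^2=\ell^2/W<\frac32 ,
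\]
and the last fraction is below $3/8$. With $\rho=\ell/L$ we conclude that
\[
W/L^2\le\min\big\{4/\pi^2,\ \max(2\rho^2/3,\ \rho-5\rho^2/8)\big\}
\le0.265+0.19\rho .
\]
(Use the first entry for $\rho\ge3/4$ and the second for $\rho\le3/4$.)

Since $d$ is even, we may average $W$ over the exchange of $\tau$ and $\tau'$.
This average is at most $0.22m+0.095[\ell(\tau)+\ell(\tau')]+0.045$. Within one
cluster this follows from the last display. For two clusters of lengths $L,L'$
the inequality is linear in the two class lengths, so it suffices to check the
extreme values. These reduce to $0.06LL'\le0.045$ and to
$0.14t^2\le0.095t+0.045$ for $t=L+L'\le1$. Thus (\ref{ward}) implies that
\begin{equation}
K\text{ is isotropic, or }\quad
b^{-2}\le w\equiv0.22c_z+0.19c_x+0.045 .
\label{alt}
\end{equation}

To prove ii), suppose that $b^2\le3$ and $K$ is anisotropic. Then $w\ge1/3$,
which requires $c_z>0.703$ and $c_x>0.359$. Clearly
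$h_x\ge c_x^2(0.28-0.072c_x)$. If $c_y\ge5/12$ then $h_y\ge0.043$, and otherwise
$h_y\ge e_y/4$. By (\ref{sum}) and (\ref{ebounds}), $M_y\le3+3\bar e$ with
\[
\bar e=\big[c_z^2+c_x^2+\tfrac15(1-c_z)^2+\tfrac15(1-c_x)^2-1\big]_+ .
\]
The lower bound in (\ref{ebounds}) is convex and decreasing in $M$. Its tangent
at $M=3$ gives $e_y\ge0.166-0.165\bar e$. In both cases
$h_y\ge0.0415-0.042\bar e$, and (\ref{upper}) and (\ref{alt}) require
\begin{equation}
\Lambda\equiv c_x^2(0.28-0.072c_x)-0.0065-0.042\bar e-(1-c_z)w\le0 .
\end{equation}
In our region
$\partial\Lambda/\partial c_x\ge0.459c_x-0.216c_x^2-0.04>0$, so it is enough to
examine the segment $w=1/3$. There $0.359<c_x<0.704$ and
$(1-c_z)/3\le0.288c_x-0.1035$. Convexity and the values at the ends of the
segment give $\bar e\le0.407-0.54c_x$. Hence
$\Lambda\ge0.229c_x^2-0.266c_x+0.079$. This quadratic has negative discriminant,
so $\Lambda>0$. The contradiction proves ii).

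The first half of iii) follows at once. If $b\le\pi/2$ and $bc\ge1$, then
$b\ge1$, and (\ref{upper}) with $h_a\ge c^2(0.28-0.024b^2c)$ gives
$1-1/b\ge0.56-0.048b(1+b)$. The left side increases with $b$ and the right side
decreases. At $b=\pi/2$ they are still $0.363\ldots$ and $0.366\ldots$, so the
inequality fails.

The second half requires a lower bound on $c$. Put $c_*=1/\sqrt3$. We claim that
an isotropic solution with $\sqrt3\le b<2$ and $c\le1/b$ has $c=c_*$, and hence
$b=\sqrt3$. Let $t=c_*-c\ge0$. We split the kernel as $b^2G=s+k$, where
$s=b^2p_0$ is constant and $k\ge0$ has mass $\kappa=b^2\Delta$. The constant part
is a static Gaussian field $\vec h$ of variance $s$ per component. In the basis
that diagonalizes $\hat h\cdot\s$, the kernel $k$ gives positive weights to spin
paths, which flip at the ends of transverse links. Let $X\in[-1,1]$ be the time
average of the path. The average of $\cosh|\vec h|X$ over $\vec h$ is
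$(1+sX^2)e^{sX^2/2}$. Since $3c=2\partial_s\ln z$,
\begin{equation}
c=\langle\varphi(X^2)\rangle,\qquad
\varphi(y)=\frac y3+\frac23\,\frac y{1+sy}.
\end{equation}

Let $G_\parallel$ and $G_\perp$ be the correlations along and across $\vec h$, so
that $3G=G_\parallel+2G_\perp$. The mean density of transverse links is
$kG_\perp\,du$. A link with parameter $u$ reverses an arc of length $(1-u)/2$, so
$1-|X|\le\sum(1-u_i)$, summed over links. The function $\varphi(X^2)$ is convex
and increasing in $|X|$, and its total loss is therefore at most the sum of the
losses due to single links. With $r=1/(1+s)$,
\begin{equation}
c\ge\mathcal L(r)\equiv\frac{1+2r}3-\int_0^1kG_\perp\psi\,du,\qquad
\psi=(1-u^2)\Big[\frac13+\frac{2r}{3(1+su^2)}\Big].
\label{lower}
\end{equation}
A link separates two given times with probability at most $1-u$. Hence
$1-G_\parallel\le\nu\equiv2\int kG_\perp(1-u)\,du$, and
$G_\perp\le(3G-1+\nu)/2$.

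We bound $G$ by the convex combination $\tilde G$ of $G$ and $1$ whose mean is
$c_*$. By (\ref{spec}) and the Schwarz inequality, its coefficients obey
$\tilde p_1^2\le6\tilde p_0\tilde p_2$. They also obey
$c_*\le\frac15+\frac45\tilde p_0+\frac2{15}\tilde p_1$. If
$\tilde p_0\le0.387$, these give $\tilde p_1\ge0.508$,
$\tilde p_0+\tilde p_1\ge0.895$ and $\tilde p_2\ge0.111$, which contradicts
$\sum\tilde p_j=1$. Therefore $\tilde\Delta=c_*-\tilde p_0<0.1904$, and
\begin{equation}
\kappa\le0.451\,(1-c)\min(c^{-2},4),\qquad
G_\perp\le\frac{3\tilde p_0-1+\nu}2+\frac32(\tilde G-\tilde p_0).
\label{kap}
\end{equation}
Since also $\kappa<4c$, we have $\kappa<1.25$.

Both $k/\kappa$ and $(\tilde G-\tilde p_0)/\tilde\Delta$ are convex combinations
of the densities $\pi_p=pu^{p-1}$ with odd $p\ge3$. For such $p$ and $q$,
\[
\int\pi_p(1-u)\le\tfrac14,\quad\int\pi_p\pi_q(1-u)\le\tfrac3{10},\quad
\int\pi_p(1-u^2)\le\tfrac25,\quad\int\pi_p\pi_q(1-u^2)\le\tfrac{18}{35}.
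\]
The resulting bounds increase with $\tilde\Delta$, which we replace by $0.1904$.
We find
\begin{equation}
\nu\le\frac{0.2117\kappa}{1-\kappa/4},\qquad
\int kG_\perp(1-u^2)\le\kappa\,(0.1792+0.2\nu)<0.33 .
\label{nu}
\end{equation}
If $\kappa>1$, then $c<0.446$ and $s<4c-1<0.784$. Since
$\psi\le(1-u^2)(1+2r)/3$, Eq.~(\ref{lower}) would give
$c>0.707\times0.67>0.446$. So $\kappa\le1$.

Next we vary $r$ in $\mathcal L$ at fixed $k$ and $G_\perp$. We have
$0\le\partial_r\psi\le\frac43(1-u^2)$, so (\ref{nu}) gives
$0\le\mathcal L'\le2/3$. Define $r_1=(1+1/c-\kappa)^{-1}$ and
$r_0=(1+\sqrt3-\kappa)^{-1}$. Then $r\ge r_1$ because $b^2c\le1/c$, and
$r_0-r_1=(\sqrt3r_0)(r_1/c)\,t\le t$. Therefore $c\ge\mathcal L(r_0)-2t/3$, that
is,
\begin{equation}
\frac t3\le\kappa r_0\Big[\Omega-\frac2{3(1+\sqrt3)}\Big]
\le\kappa r_0\,(\Omega-0.244),
\label{deficit}
\end{equation}
where $\kappa r_0\Omega$ is the integral in (\ref{lower}) evaluated at $r_0$.

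The bracket in $\psi$ decreases with $u$. Let $r_0W_n$ be its mean under the
weight $u^{2n}(1-u^2)$; it decreases with $n$. The mean of $1/(1+su^2)$ is at
most $1-sm_1^2/(m_1+sm_2)$ by the Schwarz inequality, where $m_1,m_2$ are the
first two moments of $u^2$. These are $(3/7,5/21)$ for $n=1$ and $(5/9,35/99)$
for $n=2$. The $W_n$ are convex in $\kappa$, and the values at $\kappa=0$ and $1$
give $W_1\le1.326-0.229\kappa$ and $W_2\le1.273-0.213\kappa$. As in (\ref{nu}),
and using $0.2\nu\le0.0424\kappa+0.0142\kappa^2$,
\begin{equation}
\Omega\le(0.0322+0.2\nu)(1.326-0.229\kappa)+0.147\,(1.273-0.213\kappa)
\le0.230+0.018\kappa+0.0092\kappa^2 .
\end{equation}
Thus $\Omega-0.244\le0.033(\kappa-0.59)_+$. Equation (\ref{kap}) gives
$\kappa\le0.572+4.3t$, and $\kappa r_0<0.58$. Inserting these in (\ref{deficit})
yields $t/3\le0.09\,t$. So $t=0$, as claimed.

If $b<2$ and $bc_z\le1$, then $w\le0.41/b+0.045<b^{-2}$, and $K$ is isotropic by
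(\ref{alt}). The claim therefore proves the second half of iii) for
$\sqrt3<b<2$. It also shows that $c\ge c_*$ at $b=\sqrt3$.

For $b\ge2$ we use convexity. The function $\Phi(b)$ is convex, being the limit
of $f^a_N$, and $\partial_b\Phi_b(K)=b\|G\|^2/2$ is a subgradient for every
optimal $K$. So $b\|G\|^2$ does not decrease with $b$. At $b=\sqrt3$ it equals
$3\sqrt3\,e$, and we show that this exceeds $1.8$. Otherwise $e\le0.3465$, so
that $c\le0.589$ and $M=6e\le2.08$. From $\sum_{n\ge1}c_n=(1-c)/2$ and
$c_n\le M/\pi^2n^2$ we get $c_1+c_2\ge0.2055-0.0833>0.122$. Then
$e\ge c^2+(c_1+c_2)^2>0.348$, a contradiction. Hence $b\|G\|^2>1.8$ for all
$b\ge2$. But $bc_z\le1$ would give $b\|G\|^2\le3be_z\le1.8$ by (\ref{ebounds}).
This completes the proof of iii).

To prove iv), fix a component and let
$\Pi(\omega)=\int_{x>0}x\tanh x\,d\mu/(x^2+\omega)$. Then
$\Pi(0^+)=c-\mu(\{0\})$. For real $\alpha$, Gaussian integration by parts gives
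the Matsubara correlation of the Hermitian operator $\alpha\sigma+\eta$ as
\begin{equation}
\alpha^2\Pi+2\alpha b^2\Pi^2+b^2\Pi+b^4\Pi^3\qquad
\text{at }\omega=\pi^2n^2,\ n\ge1 .
\end{equation}
By the spectral representation, these values are also those of the Stieltjes
transform of a positive measure. Both functions are bounded and analytic for
${\rm Re}\sqrt\omega>1$, so they coincide by Carlson's theorem. For nonreal
$\omega$ the imaginary part of this expression therefore has one sign for all
$\alpha$. Writing $\Pi=|\Pi|e^{i\theta}$, the discriminant condition reads
\[
\sin^2\theta\ge b^2|\Pi|^2(\sin^22\theta-\sin\theta\sin3\theta)
=b^2|\Pi|^2\sin^2\theta .
\]
Hence $b|\Pi|\le1$, and the limit $\omega\to0^+$ proves iv).

We now return to the $N$-spin system and prove the second alternative of i).
Suppose that every optimal kernel has $bc_z>1$ and that $f_N\to\Phi$ along a
subsequence. The optimal kernels form a compact set, so we can choose
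$v=b^2-\delta<b^2$ with $vc_z^2>1$ for all of them. By (\ref{HL}), (\ref{tie})
and the compactness of $\C$, there is an optimal $b^2G$ for which
$f_N(v,\delta G)-f_N^a(v,\delta G)\to0$ along a further subsequence. By iv), the
bath $\delta G$ contains a static field along $z$ of some variance $\rho>0$,
which we may take as small as we wish.

We use an interpolation of Guerra's type \cite{guerra}. Let $F(\theta)$ be
$N^{-1}\E\ln Z$ when a fraction $\theta$ of the variance of each bond, and a part
$(1-\theta)\rho$ of the variance of each static field, are quenched. Everything
else is averaged inside $Z$. Then $F(1)=f_N(v,\delta G)$. With
$R_z=N^{-1}\sum_i\langle\sigma_i^z\rangle^2$, the heat equation gives
\begin{equation}
F'=-\frac v{2N^2}\sum_{i<j}\E\langle\s_i\cdot\s_j\rangle^2+\frac\rho2\E R_z
\le\E\Big[-\frac v4R_z^2+\frac\rho2R_z\Big]+O(N^{-1})
\le\frac{\rho^2}{4v}+O(N^{-1}).
\label{guerra}
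\end{equation}
We used the fact that the matrix $\langle\s_i\cdot\s_j\rangle$ dominates
$\langle\sigma_i^z\rangle\langle\sigma_j^z\rangle$. At $\theta=0$ only the fields
$y_i$ are quenched. We apply Jensen's inequality to
$Z\exp(-c_z\sum y_i^2/2)$, whose mean is an annealed partition function with
$\rho$ replaced by $\rho/(1+c_z\rho)$. The maximizer in (\ref{tie}) is unique, so
the derivative of the annealed limit with respect to this variance is $c_z/2$.
Hence
\[
\limsup\,[F(0)-f_N^a]\le\frac{c_z\rho}2-\frac12\ln(1+c_z\rho)
-\frac{c_z^2\rho^2}2+o(\rho^2)=-\frac{c_z^2\rho^2}4+o(\rho^2).
\]
Altogether
$\limsup(f_N-f_N^a)\le\rho^2(1/v-c_z^2)/4+o(\rho^2)<0$ in the model
$(v,\delta G)$, which is a contradiction.

It remains to prove the first alternative. Let $K=b^2G$ be optimal with
$bc\le1$. By ii) and iii), $b\le\sqrt3$ and $K$ is isotropic, so we regard it as
a scalar. Put $\bar c=\max(c,1/2)$, so that $b\bar c\le1$. We need one more
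inequality for the single spin. For $0\le t\le\min K$, let $z_t(\vec h)$ be the
partition function with kernel $K-t$ in a static field $\vec h$. Averaging over
Gaussian $\vec h$ of variance $t$, define
$\Psi(t)=\E[|\nabla z_t|^2/z_t]/z(K)$. We claim that
\begin{equation}
\Psi(t)\le3\bar c^{\,2}t .
\label{Psi}
\end{equation}

Since $K-t\ge0$, we have $z_t(\vec h)=z_t(0)\langle e^{|\vec h|X}\rangle$ for a
symmetric random variable $X\in[-1,1]$. Put $\chi_t=\langle X^2\rangle$ and
$\bar\chi=\max(\chi_t,1/2)$. For an independent copy $X'$, consider
\[
g(h)=\big\langle[(X-X')^2/2-\bar\chi]\cosh h(X+X')\big\rangle .
\]
Then $g(0)\le0$ and $g'(0)=0$. Let $p$ and $q$ be the sum and the difference of
$|X|$ and $|X'|$. We have $p^2q^2\le(p^2+q^2)/2$ and
\[
(p^2+q^2)(\cosh hp+\cosh hq)\le2(p^2\cosh hp+q^2\cosh hq).
\]
Averaging over the signs of $X$ and $X'$ then gives $g''\le0$. So $g\le0$, which
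means that the radial second derivative of $\ln z_t$ is at most $\bar\chi$. The
tangential eigenvalue of the Hessian $\mathcal H$ of $\ln z_t$ is an average of
radial ones, so $0\le\mathcal H\le\bar\chi$.

By isotropy,
$d\chi_t/dt=\frac32\chi_t^2-\frac56\langle X^4\rangle\le\frac23\chi_t^2$. Hence
$\bar\chi\le\bar c/(1-2\bar ct/3)$ for $\bar ct<1$. Let $\vec h$ perform Brownian
motion in $t$, reweighted by $z_t/z(K)$. Then $\nabla\ln z_t$ is a martingale,
$\Psi'$ is the mean of $\tr\mathcal H^2$, and the mean of $\tr\mathcal H$ is
$3c-\Psi$. Thus $\Psi'\le\bar\chi(3\bar c-\Psi)$, and
\[
3\bar c-\Psi\ge3\bar c\,(1-2\bar ct/3)^{3/2}\ge3\bar c\,(1-\bar ct).
\]
For $\bar ct\ge1$ we simply use $\Psi\le3c$. This proves (\ref{Psi}).

Fix $v=b^2-\delta<b^2$. By (\ref{tie}) and Lipschitz continuity, it suffices to
show that $f_N(v,\delta G)-f_N^a(v,\delta G)\to0$. We follow the cavity approach
to planted models \cite{planted}. We add static Gaussian fields of variance
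$\epsilon=N^{-1/2}$ on all sites, which changes the free energies by
$O(\epsilon)$. A part $\vec y_i$ of variance $\rho\le\epsilon$ is recorded, and
the rest is averaged inside $Z$. Let $\E^*$ be the average over the bonds and the
$\vec y_i$ with weight $Z/\E Z$. Then $\E^*\langle\cdot\rangle$ is the annealed
average, under which any fixed set of spins becomes independent with kernel $K$.
As $\rho$ grows, the magnetizations $\vec m_i=\langle\s_i\rangle$ form a
martingale whose diffusion coefficient is the $3N\times3N$ Duhamel covariance
matrix $C$. Therefore $\int_0^\epsilon\E^*\tr C^2\,d\rho\le N$, and we choose
$\rho$ with $\E^*\tr C^2\le N^{3/2}$.

With this choice correlations factorize in typical samples. For distinct times,
\begin{equation}
\Big\langle\T\prod_rQ(\tau_r,\tau_r')\prod_l\sigma_{j_l}(s_l)\Big\rangle
-\prod_rG(\tau_r-\tau_r')\prod_lm_{j_l}\longrightarrow0
\label{factor}
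\end{equation}
in mean square under $\E^*$, averaged over the sites $j_l$. (Component indices
are omitted. A factorization of this kind is also obtained by analytic
continuation in Ref.~\cite{sz}.) For a fixed ordering the left side is a bounded
analytic function of the times with values in a Hilbert space. By Vitali's
theorem it is enough to treat times within a short arc.

In that case put $X=(\prod Q-\prod G)\prod\sigma_{j_l}$. Reflection positivity
gives $\E^*|\langle X\rangle|^2\le\E^*\langle\Theta X\,X\rangle$, and this
annealed average tends to zero. Next, place a reflection axis between the
earliest $\sigma_j(s)$ and the product $X'$ of the other spins, at a distance
$\tau/2$ from $s$. This gives
$\sum_j|\langle(\sigma_j(s)-m_j)X'\rangle|^2\le\|C(\tau)\|_{\rm op}$, where
$C(\tau)$ is the connected correlation matrix at time $\tau$. Its quadratic forms
are positive and convex in $\tau$ and integrate to those of $C$. Hence
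$C(\tau)\le C/\tau$ for $\tau\le1/2$, and $\|C(\tau)\|_{\rm op}=o(N)$. Induction
on the number of spins proves (\ref{factor}).

Let $R=N^{-1}\sum_i\vec m_i\vec m_i^{\,T}$. Reflection positivity and
(\ref{factor}) give $R\le G(1/2)+o(1)$. Thus $t\equiv v\|R\|_{\rm op}\le\min K$
with probability tending to one. We now add a site $0$, with bonds
$\sqrt{v/N}\,g_i$ and an external field $\vec u$. Let $V$ be the ratio of the new
partition function to the old one. Let $\tilde V$ be the partition function of a
single spin with kernel $K-vR$ in the field $\vec h+\vec u$, where
$\vec h=\sqrt{v/N}\sum g_i\vec m_i$.

Expand $\E_g(V-\tilde V)^2$ by Wick's theorem in the $g_i$. The term of order $n$
is bounded by $C^n/n!$. By (\ref{factor}), a contraction within one factor $V$
tends to $vG$, and every other contraction tends to $vR$. Since
$\delta G+vG=K$, the averages of $V^2$, $V\tilde V$ and $\tilde V^2$ have the
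same limit. Hence $V-\tilde V\to0$ in mean square. The same expansion applies to
$\nabla_{\vec u}V$. With $\s_i$ inserted, it shows that adding site $0$ changes
$\vec m_i$, and therefore $R$, by $o(1)$. Also $\E_gV\to z(K)$, so the limiting
law of $R$ is the same for both systems.

Now $\tilde V$ is the average of $z_t(\vec h+\vec h')$ over a Gaussian $\vec h'$
of covariance $t-vR$, and $z_t\ge2$. By convexity and isotropy, at $\vec u=0$,
\[
\E_g\big[\nabla\tilde V\,\nabla\tilde V^T/\tilde V\big]/z(K)
\le\tfrac13\Psi(t)\le v\bar c^{\,2}\|R\|_{\rm op}.
\]
The left side is the limiting conditional mean of $\vec m_0\vec m_0^{\,T}$. The
$N+1$ sites are exchangeable, so every limiting law of $R$ satisfies
\begin{equation}
\E\tr R^{p+1}\le v\bar c^{\,2}\,\E\big[\|R\|_{\rm op}\tr R^p\big],
\qquad p=1,2,\dots
\end{equation}
If $R$ were not zero, the limit $p\to\infty$ would give $v\bar c^{\,2}\ge1$,
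whereas $v\bar c^{\,2}<1$. Thus $R\to0$.

The symmetric part of $C(0)-C(\tau)$ is a positive matrix whose mean trace is
$3N[1-G(\tau)]+o(N)$. Letting $\tau\to0$ after $N\to\infty$, we conclude that
\begin{equation}
N^{-2}\sum_{i<j}\E^*\langle\s_i\cdot\s_j\rangle^2\to0 .
\end{equation}
By Jensen's inequality this remains true if the $\vec y_i$ are not recorded. Let
$\mathbb P$ be the original law of the bonds and $\mathbb P^*$ the reweighted
one. The Gaussian logarithmic Sobolev inequality \cite{gross} bounds their
relative entropy by
$(v/2N)\sum_{i<j}\E^*\langle\s_i\cdot\s_j\rangle^2=o(N)$. The event
$Z\ge\E Z/2$ has $\mathbb P^*$-probability at least $1/2$, so its
$\mathbb P$-probability is at least $e^{-o(N)}$. Gaussian concentration then
gives $\E\ln Z\ge\ln\E Z-o(N)$. This completes the proof of i).

These results bear on the earlier calculations in two ways. i) The interval
(\ref{window}) contains the value $0.1473J$ of Ref.~\cite{bo} and excludes the
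values $0.142J$ and $0.13J$ of Refs.~\cite{gr,ar}. The dynamics of the local
field cannot lower $T_g$ below its static estimate. ii) When the paramagnetic
solution is continued below $T_g$, its correlation function contains a
time-independent part of at least $T(\chi_{loc}-1/J)$. Almost all of the
low-temperature Curie weight, which was assigned in Ref.~\cite{gr} to a central
peak of finite width, is thus strictly elastic.

Our definition of $T_g$ is thermodynamic. Its relation to spin-glass correlations
follows from (\ref{guerra}) with $\rho=0$ and no bath:
\[
f_N^a-f_N=\frac{b^2}{2N^2}\int_0^1\sum_{i<j}
\E\langle\s_i\cdot\s_j\rangle_\theta^2\,d\theta .
\]
The criterion therefore decides whether these correlations, integrated over the
quenched fraction $\theta$ of the disorder, survive as $N\to\infty$. We have not
proved the corresponding statement at $\theta=1$ alone.

Two questions about the single spin also remain. We have not shown that the
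isotropic optimal kernel is unique, or that $J\chi_{loc}$ crosses one only once
inside the interval (\ref{window}). The numerical solutions \cite{gr,bo} indicate
both, and statements i)--iv) depend on neither. A proof would reduce the
evaluation of $T_g$ to any accuracy to a single-spin calculation with positive
weights.

\end{document}
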